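\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\leng}{length}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuity of Extremal Transitions and Flops]{A Short Proof of the Continuity of Extremal Transitions and Flops for Calabi-Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rong and Zhang that Ricci-flat K\"ahler metrics pass through extremal transitions and flops continuously in the Gromov-Hausdorff topology. Smooth convergence on the regular part is replaced by $L^2$-convergence, which we read off from two intersection numbers. Apart from the existence of the singular Ricci-flat metric, the analytic tools are H\"ormander's estimate and volume comparison. We use no uniform estimates for Monge-Amp\`ere equations, no degeneration of Hodge structures and no structure theory of limit spaces.
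\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Ya}, every K\"ahler class on a projective manifold with trivial canonical bundle contains exactly one Ricci-flat K\"ahler form. This paper concerns the behavior of these metrics when the manifold or the class degenerates to a singular variety.

A \emph{Calabi-Yau variety} is a normal projective variety $M_0$ with canonical singularities and trivial canonical sheaf. Simple connectedness will play no role. We write $S$ for the singular set, $U=M_0\backslash S$ and $n=\dim_{\mathbb C}M_0$. A \emph{crepant resolution} is a morphism $\bar\pi:\bar M\to M_0$ from a projective manifold which is biholomorphic over $U$ and satisfies $\cK_{\bar M}=\bar\pi^*\cK_{M_0}$. A \emph{smoothing} is a proper flat morphism $\pi:\cM\to\Delta$ to the unit disc with central fiber $M_0$, whose other fibers $M_t$ are connected projective manifolds. The passage from $\bar M$ to $M_t$ is an \emph{extremal transition}, and a \emph{flop} passes between two small resolutions of $M_0$.

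Candelas and de la Ossa \cite{CO} conjectured that both surgeries are continuous at the level of Ricci-flat metrics. There is a natural candidate for the space in the middle. For an ample line bundle $\cL_0$ on $M_0$, Eyssidieux, Guedj and Zeriahi \cite{EGZ} constructed a singular Ricci-flat K\"ahler form $\omega\in c_1(\cL_0)$, smooth on $U$ (see Theorem \ref{egz}). Let $g$ be its Riemannian metric on $U$, and let $(X,d_X)$ be the metric completion of $(U,d_g)$. Rong and Zhang proved the conjecture in the following form \cite[Theorems 1.1 and 1.2]{RZ1}.

\begin{theorem}\label{main}
Let $M_0$ be a Calabi-Yau variety, and suppose that we are given
\begin{itemize}
\item[i)] a smoothing $\pi:\cM\to\Delta$ with $\cK_{\cM/\Delta}\cong\mathcal O_{\cM}$, and an ample line bundle $\cL$ on $\cM$, with restriction $\cL_0$ to $M_0$;
\item[ii)] a crepant resolution $(\bar M,\bar\pi)$, and Ricci-flat K\"ahler metrics $\bar g_s$, $s\in(0,1]$, on $\bar M$ whose K\"ahler classes tend to $\bar\pi^*c_1(\cL_0)$ as $s\to0$.
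\end{itemize}
For $t\ne0$, let $\tilde g_t$ be the Ricci-flat K\"ahler metric on $M_t$ in the class $c_1(\cL)|_{M_t}$. Then $(X,d_X)$ is a compact length space, and
$$\lim_{t\to0}d_{GH}\big((M_t,\tilde g_t),(X,d_X)\big)=\lim_{s\to0}d_{GH}\big((\bar M,\bar g_s),(X,d_X)\big)=0.$$
\end{theorem}

\begin{theorem}\label{flop}
Let $\cL_0$ be an ample line bundle on a Calabi-Yau variety $M_0$. For $a=1,2$, let $(\bar M_a,\bar\pi_a)$ be a crepant resolution of $M_0$, carrying Ricci-flat K\"ahler metrics $\bar g_{a,s}$ whose K\"ahler classes tend to $\bar\pi_a^*c_1(\cL_0)$ as $s\to0$. Then $(X,d_X)$ is a compact length space, and it is the Gromov-Hausdorff limit of both families $(\bar M_a,\bar g_{a,s})$ as $s\to0$.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems.

\begin{remark}
We treat smoothings and resolutions independently. So the convergence of $(M_t,\tilde g_t)$ needs no crepant resolution, as was first shown in \cite{RZ2}. Two further facts are known: the convergence is smooth on $U$ \cite{To,RZ1}, and $X$ is homeomorphic to $M_0$ \cite{DS,So}. They are not part of the statements above, and we neither use nor reprove them.
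\end{remark}

The proof in \cite{RZ1} has two stages. The first is smooth convergence on $U$. For resolutions this is Tosatti's theorem \cite{To}. For smoothings it requires a bound on the integrals of the holomorphic volume forms, which Gross derives from semistable reduction and the nilpotent orbit theorem \cite[Appendix B]{RZ1}. This is followed by a diameter bound, Moser iteration, the Chern-Lu inequality and Evans-Krylov theory. The second stage extracts a Gromov-Hausdorff limit and identifies it by the theory of Cheeger, Colding and Tian. The later treatments \cite{RZ2,So} also rest on smooth convergence and on the structure of limit spaces. Li \cite{Li} strengthened Gross's bound by using a log resolution and inversion of adjunction.

Our approach is to prove much less in the first stage. Given two Riemannian metrics $g'$ and $g$ on one manifold, let $e(g',g)$ be the smallest function $e\ge0$ such that
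$$(1+e)^{-2}g\le g'\le(1+e)^2g .$$

\begin{theorem}\label{L2}
Let $\cL_0$ be an ample line bundle on a Calabi-Yau variety $M_0$. Let $(Y_k,g_k)$ be either $(M_{t_k},\tilde g_{t_k})$ with $t_k\to0$, for data as in i) of Theorem \ref{main}, or $(\bar M,\bar g_{s_k})$ with $s_k\to0$, for data as in ii). Then $\Vol_{g_k}(Y_k)\to\Vol_g(U)<\infty$. Moreover, there are open sets $U_k\subset U$ and open embeddings $F_k:U_k\to Y_k$ such that every compact $K\subset U$ lies in $U_k$ for large $k$, and
$$\frac{F_k^*dv_{g_k}}{dv_g}\to1\ \text{ uniformly on }K,\qquad \int_K e(F_k^*g_k,g)^2\,dv_g\to0 .$$
\end{theorem}

The volume forms are controlled by H\"ormander's estimate and a dimension count. The integral estimate then comes from $\lambda+\lambda^{-1}\ge2$ and two intersection numbers. In the second stage we show directly that this weak information determines the Gromov-Hausdorff limit when the Ricci curvature is nonnegative. The only result on Monge-Amp\`ere equations that enters the argument is the existence theorem on the single variety $M_0$, which is also how $g$ is defined in \cite{RZ1}.

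The closest earlier argument is that of Guo, Song and Sturm \cite{GSS}. For a fixed K\"ahler class on a fixed manifold, they deduce $L^1$-closeness of metrics from that of volume forms, and insert it in the segment inequality of Cheeger and Colding \cite{CC1}. They finish with Ko\l odziej's estimates, a H\"older bound for distances and the Schwarz lemma. Here the manifolds vary and the limit is singular, and we dispense with these last three tools. Comparison of traces with determinants was used before in \cite{TWY}. Correcting cut-off sections by H\"ormander's estimate is familiar from \cite{DS}. Averaging lengths over families of curves goes back at least to \cite[Lemma 1.3]{DPS}; see also \cite{APS}. The principle that few minimal geodesics come near a small singular set is due to Gromov, and is used for similar purposes in \cite[Section 3]{CC2} and \cite{Da}.

Section 2 approximates the singular metric and constructs cut-off functions. Theorem \ref{L2} is proved in Section 3. Section 4 is purely Riemannian, and Section 5 puts the pieces together.

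\section{Approximation of the Singular Metric}

Embed $M_0$ in $\mathbb{CP}^N$ so that $\cL_0^m=\mathcal O(1)|_{M_0}$. Let $Z=(Z_0,\dots,Z_N)$ be homogeneous coordinates, and put
$$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad \omega_{FS}=dd^c\log|Z|^2,\qquad \theta=\frac1m\omega_{FS}|_{M_0},\qquad V=\int_U\theta^n=c_1(\cL_0)^n.$$
Let $\Omega_0$ be a nowhere vanishing holomorphic $n$-form on $U$. By normality it is unique up to a constant factor. Put $\mu_0=(\sqrt{-1})^{n^2}\Omega_0\wedge\overline\Omega_0$. Since the singularities are canonical, $\mu_0(U)<\infty$.

\begin{theorem}[{\cite[Theorem 7.5]{EGZ}}]\label{egz}
There is a bounded $\theta$-plurisubharmonic function $\varphi$ on $M_0$, smooth on $U$, such that $\omega=\theta+dd^c\varphi$ is a K\"ahler form on $U$ and
\begin{equation}\label{ma}
\omega^n=\frac{V}{\mu_0(U)}\,\mu_0 .
\end{equation}
The form $\omega$ is uniquely determined by $\cL_0$.
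\end{theorem}

Both parts of the next lemma come from the standard device of truncating a potential with poles along $S$.

\begin{lemma}\label{approx}
There are sequences $u_j,\chi_j\in C_c^\infty(U)$ with the following properties.
\begin{itemize}
\item[i)] The $u_j$ are uniformly bounded, the forms $\alpha_j=\theta+dd^cu_j$ are positive on $U$, and $\alpha_j\to\omega$ smoothly on compact subsets of $U$.
\item[ii)] $0\le\chi_j\le1$, $\chi_j\to1$ uniformly on compact subsets of $U$, and $\int_U|d\chi_j|_g^2\,dv_g\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take homogeneous polynomials $P_i$ of one degree $q$ whose common zero set in $M_0$ is $S$, and let
$$\psi=\frac1{mq}\log\frac{\sum_i|P_i|^2}{|Z|^{2q}} .$$
Then $\psi$ is smooth on $U$, tends to $-\infty$ at $S$, and satisfies $\theta+dd^c\psi\ge0$. After adding constants, we may assume $\psi\le0$ and $\varphi\ge2$. Fix a smooth convex function $\tau$ on $\mathbb R$ with $\tau(x)=0$ for $x\le-1$ and $\tau(x)=x$ for $x\ge1$. Then $0\le\tau'\le1$, and for every smooth function $\rho$ on $U$,
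\begin{equation}\label{convex}
\theta+dd^c\tau(\rho)\ge(1-\tau'(\rho))\,\theta+\tau'(\rho)\,(\theta+dd^c\rho).
\end{equation}

For $j\ge2$, let $\rho_j=(1-\frac1j)\varphi+\frac1j\psi$ and $u_j=\tau(\rho_j)$. Then $u_j$ vanishes near $S$, and $0\le u_j\le\sup\varphi$. Since $\theta+dd^c\rho_j\ge(1-\frac1j)\omega$, (\ref{convex}) gives $\alpha_j>0$. On a given compact set we have $u_j=\rho_j$ for large $j$, and $\rho_j\to\varphi$ smoothly. This proves i).

Let $w=\tau(\psi+j)$ and $\chi_j=w/j$. Then $w\in C^\infty_c(U)$ and $0\le w\le j$. On a given compact set, $\chi_j=1+\psi/j$ for large $j$. By (\ref{convex}), $-dd^cw\le\theta$. Since $w$ and $u_i$ have compact support, Stokes' theorem yields
$$\int_Udw\wedge d^cw\wedge\alpha_i^{n-1}=-\int_Uw\,dd^cw\wedge\alpha_i^{n-1}\le j\int_U\theta\wedge\alpha_i^{n-1}=jV.$$
Letting $i\to\infty$, we get $\int_Ud\chi_j\wedge d^c\chi_j\wedge\omega^{n-1}\le V/j$, which proves ii).
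\end{proof}

\section{Proof of Theorem \ref{L2}}

Consider first a smoothing as in i) of Theorem \ref{main}. Choose $m$ so that $\cL_0^m$ is very ample and has no higher cohomology. By flatness and Grauert's base change theorem \cite[Chapter III]{BS}, after shrinking $\Delta$ there are sections $Z_0,\dots,Z_N$ of $\cL^m$ that restrict to a basis on every fiber. They embed $M_0$, and hence the nearby fibers, in $\mathbb{CP}^N$. Thus, if $W$ denotes the space of linear forms in $Z$,
\begin{equation}\label{iso}
W\longrightarrow H^0(M_t,\cL^m)\quad\text{is an isomorphism for all small }t,\text{ including }t=0.
\end{equation}
We use this embedding in Section 2, and set $\theta_t=\frac1m\omega_{FS}|_{M_t}$. By flatness, $\int_{M_t}\theta_t^n=V$. A trivialization of $\cK_{\cM/\Delta}$ restricts to nowhere vanishing holomorphic $n$-forms $\Omega_t$ on $M_t$ and $\Omega_0$ on $U$. Let $\mu_t=(\sqrt{-1})^{n^2}\Omega_t\wedge\overline\Omega_t$.

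The map $\pi$ is a submersion on $\cM\backslash S$. Choose smooth vector fields $\xi_1,\xi_2$ there that lift the two real coordinate fields of $\Delta$. Let $F_t:U_t\to M_t$ be the time-one flow of $(\operatorname{Re}t)\xi_1+(\operatorname{Im}t)\xi_2$, on the open set $U_t\subset U$ where it exists. Each compact subset of $U$ lies in $U_t$ for small $t$. We identify $U_t$ with its image. Then the complex structure of $M_t$, the forms $\theta_t,\mu_t$ and the coordinates $Z_i$ converge smoothly on compact subsets of $U$ to their counterparts on $M_0$.

Let $u=u_j$ be one of the functions in Lemma \ref{approx}. For small $t$ we extend it by zero to $M_t$, and define, with the operator $dd^c$ of $M_t$,
\begin{equation}\label{beta}
\beta_t=\theta_t+dd^cu .
\end{equation}
As $t\to0$, $\beta_t\to\alpha_j$ smoothly on compact subsets of $U$. So for small $t$ the form $\beta_t$ is positive on $\supp u$. Elsewhere it equals $\theta_t$. Hence it is a K\"ahler form on $M_t$ in the class $[\theta_t]$.

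\begin{theorem}\label{mass}
We have $\mu_t(M_t)\to\mu_0(U)$ as $t\to0$.
\end{theorem}

We need H\"ormander's estimate for $(n,1)$-forms \cite[Chapter VIII, \S6]{De}, in the following form. Let $(M,\beta)$ be a compact K\"ahler $n$-manifold with a nowhere vanishing holomorphic $n$-form $\Omega$, and put $\mu=(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega$. Let $(H,h)$ be a Hermitian holomorphic line bundle with Chern form $m\beta$, where $m\ge1$. Let $\Pi$ be the orthogonal projection onto $H^0(M,H)$ in $L^2(h,\mu)$. Then every smooth section $f$ of $H$ satisfies
\begin{equation}\label{hor}
\int_M|f-\Pi f|_h^2\,d\mu\le C(n)\int_M|\bar\partial f|^2_{h,\beta}\,d\mu .
\end{equation}
This is the usual estimate applied to the $H$-valued form $\bar\partial(f\Omega)$.

\begin{proof}[Proof of Theorem \ref{mass}]
Since $\mu_t\to\mu_0$ on compact subsets of $U$, we have $\liminf\mu_t(M_t)\ge\mu_0(U)$. We must show that no mass escapes to $S$.

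Write $|\cdot|$ for the pointwise Fubini-Study norm on $\cL^m$, and $\|\cdot\|$ for the norm on $W$ in which the $Z_i$ are orthonormal. Then $|f|\le\|f\|$ for $f\in W$, and $\sum_i|Z_i|^2=1$. Fix a compact set $K\subset U$ with nonempty interior. Below, $C$ denotes constants independent of $t$ and of $\eps$. A nonzero element of $W$ cannot vanish identically on $K\subset M_0$. By continuity, for small $t$,
\begin{equation}\label{norm}
\|f\|^2\le C\int_K|f|^2\,d\mu_t,\qquad f\in W.
\end{equation}

Let $\eps>0$. By Lemma \ref{approx} and (\ref{ma}), we can choose $\chi=\chi_i$ with
$$|1-\chi|\le\eps\ \text{ on }K,\qquad\int_U|d\chi|_g^2\,d\mu_0<\eps^2,$$
and then $u=u_j$ with $\alpha_j\ge\frac12\omega$ on $\supp\chi$. Let $t\ne0$ be small, depending on these choices. Then $\beta_t$ is K\"ahler and $\int_{M_t}|d\chi|^2_{\beta_t}d\mu_t\le2\eps^2$. The metric $h=|\cdot|^2e^{-mu}$ on $\cL^m|_{M_t}$ has Chern form $m\beta_t$. It is comparable to $|\cdot|^2$ with constants independent of $\eps$, because the $u_j$ are uniformly bounded.

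By (\ref{iso}), $Tf=\Pi(\chi f)$ defines a linear map $T:W\to W$. Since $\bar\partial(\chi f)=f\,\bar\partial\chi$, (\ref{hor}) gives
\begin{equation}\label{close}
\int_{M_t}|\chi f-Tf|^2\,d\mu_t\le C\eps^2\|f\|^2 .
\end{equation}
On $K$ we have $|f-\chi f|\le\eps\|f\|$. So (\ref{norm}) and (\ref{close}) imply $\|f-Tf\|\le C\eps\|f\|$. If $\eps$ is small, $T$ is therefore invertible and $\|T^{-1}\|\le2$. Apply (\ref{close}) to $f=T^{-1}Z_i$, restrict the integral to the complement of $\supp\chi$, and sum over $i$. This gives
$$\mu_t(M_t\backslash\supp\chi)=\sum_i\int_{M_t\backslash\supp\chi}|Z_i|^2\,d\mu_t\le C\eps^2 .$$
Hence $\limsup\mu_t(M_t)\le\mu_0(\supp\chi)+C\eps^2\le\mu_0(U)+C\eps^2$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
Let $\omega_k$ be the K\"ahler form of $g_k$. For a smoothing, take $F_k=F_{t_k}$, $\theta_k=\theta_{t_k}$ and $\mu_k=\mu_{t_k}$. For a resolution, take $F_k=\bar\pi^{-1}|_U$ and $\theta_k=\bar\pi^*\theta$, which is smooth and semipositive on $\bar M$. In this case $\bar\pi^*\Omega_0$ extends to a nowhere vanishing form on $\bar M$, and we let $\mu_k$ be its volume form, whose total mass is $\mu_0(U)$. We omit $F_k$ from the notation. In both cases the hypothesis on the K\"ahler classes gives
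\begin{equation}\label{inter}
\int_{Y_k}\omega_k^i\wedge\theta_k^{n-i}\longrightarrow V,\qquad 0\le i\le n .
\end{equation}
In particular $\Vol_{g_k}(Y_k)\to V/n!=\Vol_g(U)$.

Since $g_k$ is Ricci-flat, $\log(\omega_k^n/\mu_k)$ is pluriharmonic, hence constant. By (\ref{inter}) and Theorem \ref{mass}, the ratio $\omega_k^n/\mu_k$ tends to $V/\mu_0(U)$. By (\ref{ma}),
\begin{equation}\label{vol}
\omega_k^n/\omega^n\to1\quad\text{uniformly on compact subsets of }U.
\end{equation}

Fix a compact set $K\subset U$ and $\delta>0$. Take $u=u_j$ with $j$ large, and let $\beta_k=\theta_k+dd^cu$ on $Y_k$. For a smoothing this is (\ref{beta}), and for a resolution it is the smooth extension of $\bar\pi^*\alpha_j$. In both cases, for large $k$, the form $\beta_k$ is semipositive on $Y_k$, is cohomologous to $\theta_k$, and defines on $K$ a metric $h_k$ with
$$(1+\delta)^{-1}g\le h_k\le(1+\delta)g .$$
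We take traces in the real sense, so that $(\tr_{h_k}g_k)\beta_k^n=2n\,\omega_k\wedge\beta_k^{n-1}$, and likewise with the two metrics exchanged. By semipositivity we may enlarge the domain of integration from $K$ to $Y_k$, where the integrals are cohomological. Thus
\begin{align*}
\int_K(\tr_gg_k)\,\omega^n&\le2n(1+\delta)^{n+1}\int_K\omega_k\wedge\beta_k^{n-1}\le2n(1+\delta)^{n+1}\int_{Y_k}\omega_k\wedge\theta_k^{n-1},\\
\int_K(\tr_{g_k}g)\,\omega_k^n&\le2n(1+\delta)\int_K\beta_k\wedge\omega_k^{n-1}\le2n(1+\delta)\int_{Y_k}\theta_k\wedge\omega_k^{n-1}.
\end{align*}
Let $\lambda_1,\dots,\lambda_{2n}$ be the eigenvalues of $g_k$ with respect to $g$, and set
$$Q_k=\tr_gg_k+\tr_{g_k}g-4n=\sum_{i=1}^{2n}\big(\lambda_i^{1/2}-\lambda_i^{-1/2}\big)^2 .$$
Add the two inequalities, use (\ref{inter}) and (\ref{vol}), and let $\delta\to0$. We obtain
$$\limsup_{k\to\infty}\int_KQ_k\,\omega^n\le4n\Big(V-\int_K\omega^n\Big).$$
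Since $Q_k\ge0$, the left side increases with $K$, while the right side tends to $0$ as $K$ exhausts $U$. So the left side vanishes for every $K$. Finally, $r=1+e(g_k,g)$ is the largest of the numbers $\lambda_i^{\pm1/2}$, and therefore $e(g_k,g)^2\le(r-r^{-1})^2\le Q_k$.
\end{proof}

\section{A Gromov-Hausdorff Convergence Theorem}

In this section $(U,g)$ is any connected Riemannian $\nu$-manifold without boundary, and $(Y_k,g_k)$ are closed connected Riemannian $\nu$-manifolds. We write $d,d_k$ for their distance functions, $v,v_k$ for their volume measures, and $B,B_k$ for their open balls. Assume the following.
\begin{itemize}
\item[i)] $\mathrm{Ric}(g_k)\ge0$ and $v_k(Y_k)\to v(U)<\infty$.
\item[ii)] Open sets $U_k\subset U$ are identified, by embeddings, with open subsets of $Y_k$. Every compact $K\subset U$ lies in $U_k$ for large $k$, $dv_k/dv\to1$ uniformly on $K$, and $e_k=e(g_k,g)\to0$ in $L^1(K,v)$.
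\item[iii)] There are $\chi_j\in C^\infty_c(U)$ with $\chi_j\to1$ uniformly on compact sets and $\int_U|d\chi_j|_g\,dv\to0$.
\end{itemize}

\begin{theorem}\label{GH}
Under these assumptions the metric completion $X$ of $(U,d)$ is compact, and $(Y_k,d_k)$ converges to $X$ in the Gromov-Hausdorff topology.
\end{theorem}

We need the segment inequality, and include its short proof.

\begin{lemma}[{\cite[Theorem 2.11]{CC1}}]\label{seg}
Let $Y$ be a closed connected $\nu$-manifold with nonnegative Ricci curvature and diameter at most $D$. Let $\sigma_{xy}$ be the minimal geodesic from $x$ to $y$, which is unique for almost every $(x,y)$. For every Borel function $f\ge0$,
$$\int_{Y\times Y}\Big(\int_{\sigma_{xy}}f\Big)\,dx\,dy\le2^\nu D\Vol(Y)\int_Yf,$$
where the integral along $\sigma_{xy}$ is taken with respect to arc length.
\end{lemma}

\begin{proof}
Parametrize $\sigma_{xy}$ by $[0,1]$ with constant speed, which is at most $D$. Fix $x$ and $s\in[\frac12,1]$. Off the cut locus of $x$, the map $y\mapsto\sigma_{xy}(s)$ is injective, and its Jacobian is at least $s^\nu$ by Bishop's comparison. Hence $\int_Yf(\sigma_{xy}(s))\,dy\le2^\nu\int_Yf$. For $s\le\frac12$, exchange $x$ and $y$. Now integrate in the remaining variables.
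\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
\emph{Step 1: $(d_k-d)_+\to0$ in $L^1(K\times K)$ for every compact $K\subset U$.}
Fix $\eps>0$ and $x_0,y_0\in U$. Join them by a smooth curve $\gamma:[0,1]\to U$ of length less than $d(x_0,y_0)+\eps$. Identify each $T_{\gamma(s)}U$ with $\mathbb R^\nu$ by a parallel orthonormal frame, and let $E_s$ be the restriction of $\exp_{\gamma(s)}$ to a small ball $A\subset\mathbb R^\nu$ about $0$. For $a,b\in A$, the curve
$$\gamma_{ab}(s)=E_s\big((1-s)a+sb\big)$$
joins $x=E_0(a)$ to $y=E_1(b)$. If $A$ is small enough, the $E_s$ are embeddings into one compact set $K'\subset U$, with Jacobians between $\frac12$ and $2$. Also the curves $\gamma_{ab}$ have uniformly bounded $g$-speed, and $\leng_g(\gamma_{ab})\le d(x,y)+\eps$. Therefore
$$d_k(x,y)\le\leng_{g_k}(\gamma_{ab})\le d(x,y)+\eps+C\int_0^1e_k(\gamma_{ab}(s))\,ds,$$
with $C$ independent of $k$. Integrate the last term over $A\times A$, first in $b$ when $s\ge\frac12$ and first in $a$ when $s\le\frac12$. The result is at most a constant times $\int_{K'}e_k\,dv$, which tends to $0$. So $(d_k-d-\eps)_+\to0$ in $L^1$ on the neighborhood $E_0(A)\times E_1(A)$ of $(x_0,y_0)$. Finitely many such neighborhoods cover $K\times K$, and $\eps$ is arbitrary.

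\smallskip
\emph{Step 2: the diameters of the $Y_k$ are bounded.}
This is a form of the volume growth argument of Calabi and Yau. Choose $K$ with $v(K)>\frac23v(U)$, and let $R=1+\diam_dK$. By Step 1 and Fubini's theorem, there are $p_k\in K$ with $v(K\backslash B_k(p_k,R))\to0$. For large $k$, the ball $B_k(p_k,R)$ thus contains at least two thirds of the volume of $Y_k$. If $q\in Y_k$ and $r=d_k(p_k,q)>R$, this ball is disjoint from $B_k(q,r-R)$ and contained in $B_k(q,r+R)$. By the Bishop-Gromov inequality,
$$\Big(\frac{r-R}{r+R}\Big)^\nu\le\frac{v_k(B_k(q,r-R))}{v_k(B_k(q,r+R))}\le\frac12 .$$
This bounds $r$. Hence $\diam Y_k<D$ for some $D$ and all $k$. By Bishop-Gromov again,
\begin{equation}\label{noncol}
v_k(B_k(q,r))\ge(r/D)^\nu\,v_k(Y_k),\qquad q\in Y_k,\quad0<r\le D.
\end{equation}

\smallskip
\emph{Step 3: $(d-d_k)_+\to0$ in $L^1(K\times K)$ for every compact $K\subset U$.}
Take $\chi=\chi_j$ with $\chi\ge\frac12$ on $K$, and put $K'=\supp\chi$ and $R=\diam_dK$. For large $k$, define on $Y_k$
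$$f_k=e_k\mathbf 1_{K'}+2R\,|d\chi|_{g_k},$$
extended by zero outside $K'$. We claim that for $x,y\in K$ and any minimal geodesic $\sigma$ of $Y_k$ joining them,
$$d(x,y)\le d_k(x,y)+\int_\sigma f_k .$$
If $\sigma$ stays in $K'$, then $d(x,y)\le\leng_g(\sigma)\le\int_\sigma(1+e_k)$, and the claim holds. Otherwise $\chi$ falls from at least $\frac12$ to $0$ along $\sigma$, so $\int_\sigma f_k\ge R\ge d(x,y)$.

Since $|d\chi|_{g_k}\le(1+e_k)|d\chi|_g$, assumption ii) gives $\limsup\int f_k\,dv_k\le2R\int_U|d\chi|_g\,dv$. By the claim and Lemma \ref{seg},
$$\limsup_{k\to\infty}\int_{K\times K}(d-d_k)_+\,dv\,dv\le2^{\nu+1}DR\,v(U)\int_U|d\chi_j|_g\,dv .$$
The right side tends to $0$ as $j\to\infty$.

\smallskip
\emph{Step 4: conclusion.}
The assumptions pass to subsequences, so it suffices to prove the theorem along some subsequence. By Steps 1 and 3, we may then assume that $d_k\to d$ almost everywhere on $U\times U$. Call $x\in U$ \emph{good} if $d_k(x,y)\to d(x,y)$ for almost every $y$. Almost every point is good.

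Let $x$ be good, $0<r\le D$, and $K\subset U$ compact. By Fatou's lemma, $\limsup v_k(K\cap B_k(x,r))\le v(B(x,2r))$. Also $v_k(Y_k\backslash K)\to v(U\backslash K)$ by i) and ii). Letting $K$ exhaust $U$ and using (\ref{noncol}), we find
$$v(B(x,2r))\ge(r/D)^\nu\,v(U).$$
Since good points are dense, every ball of radius $3r$ in $U$ has at least this volume. As $v(U)<\infty$, the space $(U,d)$ is totally bounded, and $X$ is compact.

Let $0<\eps<D$, and cover $U$ by finitely many balls of radius $\eps$. Almost every tuple $(x_1,\dots,x_l)\in U^l$ consists of good points and satisfies
\begin{equation}\label{net}
d_k(x_i,x_j)\to d(x_i,x_j)\quad\text{for all }i,j.
\end{equation}
Moving the centers slightly, we obtain such a tuple for which the balls $B(x_i,2\eps)$ cover $U$. Almost every $y\in U$ then lies in $G_k=\bigcup_iB_k(x_i,2\eps)$ for large $k$. By Fatou's lemma, $\liminf v_k(G_k)\ge v(K)$ for every compact $K$, so $v_k(Y_k\backslash G_k)\to0$. By (\ref{noncol}), for large $k$ every ball of radius $\eps$ in $Y_k$ meets $G_k$. Thus $\{x_i\}$ is $3\eps$-dense in $Y_k$ and $2\eps$-dense in $X$. Together with (\ref{net}), this gives $\limsup d_{GH}(Y_k,X)\le5\eps$.
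\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{flop}}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $U=M_0\backslash S$ is connected because $M_0$ is irreducible. Let $(Y_k,g_k)$ be $(M_{t_k},\tilde g_{t_k})$ or $(\bar M,\bar g_{s_k})$, for an arbitrary sequence $t_k\to0$ or $s_k\to0$. These manifolds are Ricci-flat, so Theorem \ref{L2} gives assumptions i) and ii) of Section 4, with $\nu=2n$. Assumption iii) follows from Lemma \ref{approx} and the Cauchy-Schwarz inequality, since $U$ has finite volume. By Theorem \ref{GH}, $X$ is compact and $(Y_k,g_k)$ converges to $(X,d_X)$. Finally, $X$ is a length space, being the completion of one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flop}]
The preceding argument for $(\bar M,\bar g_s)$ made no use of a smoothing. Apply it to each of the two resolutions. The limit $(X,d_X)$ depends only on $(M_0,\cL_0)$, so it is the same for both.
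\end{proof}

\end{document}
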